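\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newcommand{\bb}{\bar b}
\DeclareMathOperator{\supp}{supp}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Contests among Unequal Rivals:\\
Asymmetric All-Pay Auctions Can Have Many Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The all-pay auction with independent private values is the basic model of a contest under incomplete information. Its equilibrium is known to be unique when there are two bidders, and when values are identically distributed. Is it unique for any number of asymmetric bidders whose values have positive densities on a common interval?

We show that it is not. For every $n\ge5$ there are infinitely differentiable, strictly positive densities on $[0,1]$ for which the $n$-bidder auction has a continuum of monotone pure-strategy equilibria with different payoffs. Uniqueness fails even generically: for every $N$, a nonempty open set of five-bidder auctions has at least $N$ equilibria. We also show that multiplicity is always tied to jumps in bidding: for any $n$, an equilibrium in continuous strategies, if there is one, is the only equilibrium. Both results come from carrying the sub-equilibrium lemma of Ghosh and Kleinberg over to asymmetric bidders. The lemma extends to continuous equilibria, which yields uniqueness. A single jump can reverse the comparison behind it, and a late entrant turns this reversal into multiplicity.
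\end{abstract}

\section{Introduction}

In lobbying, patent races and crowdsourcing competitions, every participant bears the cost of her effort and only the best is rewarded. The participants are rarely alike, and each knows more about her own stake than her rivals do. Predictions about such contests usually refer to \emph{the} equilibrium of the corresponding all-pay auction. Is there only one?

\subsection{Asymmetric all-pay auctions}

We study the standard model, in which bidders are risk-neutral and their values are independent with continuous positive densities on $[0,1]$. Amann and Leininger~\cite{AL96} proved in 1996 that two bidders have a unique equilibrium. With three or more asymmetric bidders, to our knowledge, there has been neither a proof of uniqueness nor a counterexample.

The obstacle was identified by Parreiras and Rubinchik~\cite{PR10}: with three or more bidders, strategies can \emph{jump}. A bidder may skip an interval of bids on which her rivals keep competing. An equilibrium is then no longer the solution of one system of differential equations, since the location of each jump depends on a comparison between distant bids. One might still expect uniqueness. The known examples of multiplicity under complete information~\cite{BKV96} rely on exact ties between values, and the first-price auction has a unique equilibrium for any number of bidders with smooth positive densities on $[0,1]$~\cite{Leb06}.

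\subsection{Our contributions}

Our main result (Theorem~\ref{t-many}) answers the question in the negative. With five or more bidders, smooth positive densities can support a continuum of equilibria, which differ in the highest bid, in payoffs, and in how often one of the bidders exerts no effort. With five bidders, any finite number of equilibria can survive all small perturbations of the densities. Our second result (Theorem~\ref{t-unique}) holds for every $n$: a continuous equilibrium excludes all other equilibria, including those with infinitely many jumps. These results leave open the auctions with three or four bidders that have no continuous equilibrium.

Our starting point is an idea of Ghosh and Kleinberg~\cite{GK14}, who study symmetric contests in which agents choose only whether to enter. They call a profile a \emph{sub-equilibrium} if no entrant wishes to leave, and prove that an equilibrium stochastically dominates every sub-equilibrium. Uniqueness follows, because equilibria are themselves sub-equilibria. We likewise keep half of the incentive constraints, asking only that no type wish to \emph{lower} her bid. Lemma~\ref{l-sub} shows that once the highest bids are aligned, every such profile is ordered by stochastic dominance against a continuous equilibrium.

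The counterexample comes from asking where this comparison breaks. It rests on a monotonicity property: raising the bidders' winning probabilities at some bid raises them at all lower bids. We construct a four-bidder auction in which one bidder's jump reverses this effect. A fifth bidder then faces a participation decision much like that in~\cite{GK14}, between bidding zero and bidding high. The reversal makes her entry self-reinforcing. When more of her types enter, entry becomes cheaper for the marginal type, so many thresholds are consistent with equilibrium.

\subsection{Related work}

For two bidders, the result of~\cite{AL96} has been extended to finite type spaces with interdependent values by Siegel~\cite{Sie14}, and recently to arbitrary independent distributions by Ding~\cite{Din26}. Chawla and Hartline~\cite{CH13} prove uniqueness for identically distributed values in a class of auctions that includes the all-pay auction. For existence, see~\cite{Ath01,OS23}.

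The work closest to ours is that of Parreiras and Rubinchik~\cite{PR10}, who study the first-order conditions for many asymmetric bidders and show that drop-out and jumps occur. Uniqueness \emph{among} continuous equilibria follows from those conditions by standard arguments; what Theorem~\ref{t-unique} adds is the exclusion of all others. Our family of equilibria, indexed by the point at which a bidder enters, has the same shape as the complete-information family of Baye, Kovenock and de Vries~\cite{BKV96}. Their entrant is indifferent about entering, whereas almost every type in our examples has a unique best response.

Two of our tools are borrowed. The first-contact argument in Lemma~\ref{l-sub} is in the tradition of the M\"uller--Kamke comparison theorem for cooperative systems~\cite{Smi95}. Specifying bids first and recovering values afterwards is familiar from first-price auctions~\cite{GPV00,JL22}.

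\section{Model}

\noindent{\bf Bidders.} There are $n\ge2$ bidders. Their values are private and independent, and bidder $i$'s distribution $F_i$ has a continuous, strictly positive density on $[0,1]$. We write $v_i=F_i^{-1}$ for her value as a function of her quantile, and put
\[
c_i(q)=1/v_i(q),\qquad w_i(q)=q/v_i(q).
\]
The function $c_i$ is strictly decreasing and $C^1$ on $(0,1]$, with $c_i(1)=1$.

\medskip
\noindent{\bf Auction and equilibrium.} Each bidder submits a nonnegative bid and pays it. The highest bidder receives her value, with ties broken uniformly at random. An equilibrium is a profile of possibly mixed strategies in which almost every type best responds. We identify equilibria that agree almost everywhere.

\medskip
\noindent{\bf Bid distributions.} We write $B_i$ for the distribution function of $i$'s bid, so that $B_i(0)$ is the probability that she bids zero, and $\bb$ for the largest point of any support. Let
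\[
G=\prod_jB_j,\qquad x_i=\prod_{j\ne i}B_j .
\]
In the absence of ties, $x_i(b)$ is the probability that $i$ wins with bid $b$. We often use the identities $G^{n-1}=\prod_ix_i$ and $B_i=G/x_i$.

\section{Continuous equilibria}

We first describe equilibria in general, then prove the sub-equilibrium lemma and deduce uniqueness from it.

\subsection{Equilibrium analysis}

It is convenient not to insist that the $B_i$ have total mass one. In the following definition the $v_i$ may be any continuous nondecreasing \emph{value functions} that vanish exactly at $0$.

\begin{definition}
A \emph{path} of length $\tau$ consists of continuous functions $B_i,y_i$ on $[0,\tau]$ such that each $B_i$ is nondecreasing and positive on $(0,\tau]$, $G(0)=0$, and
\begin{equation}\label{e-path}
y_i'=c_i(B_i)\ \text{ on }(0,\tau],\qquad y_i\ge x_i,\qquad y_i=x_i\ \text{ on }\supp B_i .
\end{equation}
\end{definition}

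The next lemma collects standard facts. Its proof is in Appendix~\ref{a-eq}.

\begin{lemma}\label{l-eq}
A path with $B_i(\tau)=1$ for all $i$ gives the bid distributions of an equilibrium. Conversely, the bid distributions of any equilibrium form a path of length $\bb$, with $y_i$ the least concave majorant of $x_i$. Moreover, in any equilibrium:
\begin{enumerate}
\item each strategy is pure and nondecreasing, hence determined by $B_i$;
\item each $b\in\supp B_i$ maximizes $r\mapsto v_i(B_i(b))\,x_i(r)-r$;
\item every support contains $0$ and $\bb$, and every $b\in(0,\bb]$ lies in at least two supports.
\end{enumerate}
\end{lemma}

An equilibrium is \emph{continuous} if all its strategies are continuous, or equivalently if every support equals $[0,\bb]$. In that case each $x_i=y_i$ is concave.

\subsection{Sub-equilibrium lemma}

\begin{definition}
Bid distributions $B_1,\dots,B_n$ that are continuous on $[0,\infty)$ and have bounded supports form a \emph{sub-equilibrium} if, for all $i$, all $b'\in\supp B_i$ and all $0\le b<b'$,
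\begin{equation}\label{e-sub}
v_i(B_i(b'))\,\bigl(x_i(b')-x_i(b)\bigr)\ \ge\ b'-b .
\end{equation}
\end{definition}

Thus no type gains by bidding less, though some may gain by bidding more. Every equilibrium is a sub-equilibrium, by Lemma~\ref{l-eq}. Since $v_i(0)=0$, condition~\eqref{e-sub} forces each support to start at $0$. Hence $G(b)>0$ for all $b>0$.

\begin{lemma}[Sub-equilibrium lemma]\label{l-sub}
Let $B$ be a sub-equilibrium with highest bid $\bb$, and let $B^E$ be a continuous equilibrium with highest bid $\bb^E$. Then $s=\bb^E-\bb$ is nonnegative, and $x_i(b)\le x_i^E(b+s)$ for all $i$ and all $b\in[0,\bb]$.
\end{lemma}

\begin{proof}
Let $z_i$ equal $x_i^E$ on $[0,\bb^E]$ and continue with slope $1$ beyond $\bb^E$. It is concave, because $c_i(1)=1$. Fix $\epsilon\in(0,1)$ and let $\phi(b)=b+s+\epsilon(1+\bb-b)$, which has slope $1-\epsilon$. We claim that
\begin{equation}\label{e-claim}
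x_i(b)<z_i(\phi(b))\qquad\text{for all $i$ and all $b\in[0,\bb]$ with }\phi(b)>0 .
\end{equation}
This holds at $\bb$, where the right side is $1+\epsilon$. If it fails somewhere, let $b<\bb$ be the largest point of failure and put $r=\phi(b)$. Then $x_j(b)\le z_j(r)$ for all $j$, with equality for some $i$. As $x_i\le1$, we have $r\le\bb^E$. Multiplying the $n$ inequalities gives $G(b)\le G^E(r)$, and dividing by $x_i(b)=x_i^E(r)>0$ gives
\[
B_i(b)\le B_i^E(r).
\]
Also $B_i(b)<1$. Otherwise $r=\bb^E$, so $x_i(b)=1$ and $G(b)=1$, contrary to $b<\bb$.

There are therefore points $b'>b$ in $\supp B_i$ with $B_i(b')$ arbitrarily close to $B_i(b)$. Choose one with $c_i(B_i(b'))\ge(1-\epsilon)c_i(B_i^E(r))=(1-\epsilon)z_i'(r)$. By~\eqref{e-sub} and concavity,
\[
x_i(b')\ \ge\ z_i(r)+z_i'(r)\bigl(\phi(b')-r\bigr)\ \ge\ z_i(\phi(b')).
\]
This contradicts the choice of $b$ and proves~\eqref{e-claim}.

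Letting $\epsilon\to0$, we get $x_i(b)\le x_i^E(b+s)$ whenever $b\in[0,\bb]$ and $b+s\ge0$. If $s$ were negative, taking $b=-s$ would give $0<G(-s)\le G^E(0)=0$.
\end{proof}

\subsection{A continuous equilibrium is the only equilibrium}

If two equilibria are both continuous, we can apply the lemma in both directions, as in~\cite{GK14}. If one of them has jumps, only one direction is available, but this is enough.

\begin{theorem}\label{t-unique}
An all-pay auction that has a continuous equilibrium has no other equilibrium.
\end{theorem}

\begin{proof}
Let $B^E$ be the continuous equilibrium, and let $(B_i,y_i)$ be the path of any equilibrium. With $s$ as in Lemma~\ref{l-sub}, put $A_i(b)=B_i^E(b+s)$ and $z_i=\prod_{j\ne i}A_j$. The concave function $z_i$ majorizes $x_i$, so $\Delta_i=z_i-y_i\ge0$ and $G\le\prod_jA_j$. Furthermore,
\begin{equation}\label{e-delta}
\Delta_i'=c_i(A_i)-c_i(B_i),\qquad \Delta_i(\bb)=0 .
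\end{equation}
Let $\Delta=\sum_i\Delta_i$, and let $b^*$ be the least point such that $\Delta=0$ on $[b^*,\bb]$. Suppose $b^*>0$. We show that $|B_i(b)-A_i(b)|=O(\Delta(b))$ as $b\uparrow b^*$. Note that all $A_j$ and $B_j$ are bounded away from zero on $[b^*/2,b^*]$.

For the upper bound, suppose $B_j(b)>A_j(b)$, and let $a$ be the largest point of $\supp B_j$ in $[0,b]$. For $r\in(a,b)$ we have $B_j(r)=B_j(b)$, so
\[
\Delta_j'(r)\ \ge\ c_j(A_j(r))-c_j(A_j(b))\ >\ 0 .
\]
In particular $\Delta_j(a)\le\Delta_j(b)$. If $a<b^*/2$, then $\Delta_j(b)\ge\int_{b^*/2}^b[c_j(A_j(r))-c_j(A_j(b))]\,dr$. This is impossible for $b$ close to $b^*$, since the left side tends to zero and the right side to a positive limit. So $a\ge b^*/2$, and
\[
B_j(b)=\frac{G(a)}{y_j(a)}\le A_j(a)\,\frac{z_j(a)}{y_j(a)}\le A_j(b)+O(\Delta(b)).
\]

For the lower bound on $B_i(b)$, use Lemma~\ref{l-eq} to choose $k\ne i$ with $b\in\supp B_k$. Then $\prod_{j\ne k}B_j(b)=y_k(b)\ge\prod_{j\ne k}A_j(b)-\Delta(b)$. Applying the upper bound to the factors with $j\ne i,k$ gives $B_i(b)\ge A_i(b)-O(\Delta(b))$.

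Now~\eqref{e-delta} yields $|\Delta'|=O(\Delta)$ just below $b^*$. By Gr\"onwall's inequality $\Delta$ vanishes there, a contradiction. Hence $\Delta\equiv0$, and $B_i=A_i$ by~\eqref{e-delta}. Finally, $G^E(s)=G(0)=0$ forces $s=0$.
\end{proof}

Uniqueness can therefore be certified by solving one initial value problem. We illustrate this with a class that contains all nonincreasing densities.

\begin{corollary}\label{c-concave}
If every $F_i(v)/v$ is nonincreasing, the auction has exactly one equilibrium.
\end{corollary}

\begin{proof}
The hypothesis says that each $w_i$ is nonincreasing. Consider the system
\begin{equation}\label{e-time}
t\,\frac{dB_i}{dt}=B_i\Bigl(1-\frac{w_i(B_i)}{W}\Bigr),\qquad
\frac{db}{dt}=\frac1W,\qquad W=\frac1{n-1}\sum_jw_j(B_j),
\end{equation}
solved backwards from $B_i=1$ at $t=1$. It preserves $\prod_iB_i=t$, and $x_i=t/B_i$ satisfies $dx_i/db=c_i(B_i)$.

At $t=1$ all the differences $W-w_i$ are positive. Suppose they are positive on $(t_0,1]$ with $t_0>0$. There $B_i\in[t_0,1]$ is increasing and $W$ is nonincreasing, so $\frac{d}{dt}(W-w_i)\le-\frac{d}{dt}w_i\le C(W-w_i)$ for a constant $C$. The differences therefore stay bounded away from zero as $t\downarrow t_0$. So the solution extends to $(0,1]$ with every $B_i$ strictly increasing. Since $W\ge1$, we may normalize $b=0$ at $t=0$. By Lemma~\ref{l-eq} this is a continuous equilibrium, and Theorem~\ref{t-unique} applies.
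\end{proof}

\section{Equilibria with jumps}\label{s-jumps}

We now show that the continuity hypothesis in Theorem~\ref{t-unique} cannot be removed.

\begin{theorem}\label{t-many}
\begin{enumerate}
\item For every $n\ge5$ there are strictly positive $C^\infty$ densities on $[0,1]$ for which the all-pay auction has a continuum of equilibria. No two of them have the same highest bid $\bb$, or the same probability that bidder $5$ bids zero.
\item For $n=5$ and every $N$, there is a nonempty set of density profiles, open in the uniform norm, on which the auction has at least $N$ equilibria.
\end{enumerate}
\end{theorem}

A bidder of value $1$ earns $1-\bb$, and payoffs are continuous in the value. So the equilibria in part~1 give different payoffs to all sufficiently high types.

The proof rests on a statement about four bidders. For $\xi\in(0,\infty)^4$ let
\[
\Gamma(\xi)=(\xi_1\xi_2\xi_3\xi_4)^{1/3},\qquad q_i(\xi)=\Gamma(\xi)/\xi_i .
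\]
A four-bidder path of length $\tau$ \emph{ends at} $\xi$ if $x_i(\tau)=y_i(\tau)=\xi_i$ for all $i$. In that case $G(\tau)=\Gamma(\xi)$ and $B_i(\tau)=q_i(\xi)$. The path is \emph{deterring} if $G(b)/b\le G(\tau)/\tau$ for all $b\in(0,\tau]$. This means that an outsider who breaks even by bidding $\tau$ cannot profit from any lower bid.

\begin{proposition}\label{p-rev}
There are $C^\infty$ value functions $v_1,\dots,v_4$ on $[0,\infty)$ with $v_i'>0$, a nonempty open set $\Omega\subset(0,\infty)^4$, and a $C^\infty$ function $\tau$ on $\Omega$ such that for all $\xi\in\Omega$:
\begin{enumerate}
\item[(a)] a deterring path of length $\tau(\xi)$ ends at $\xi$;
\item[(b)] $\sum_ic_i(q_i(\xi))\,\partial_i\tau(\xi)=1$;
\item[(c)] $\sum_i\xi_i\,\partial_i\tau(\xi)<\tau(\xi)$;
\item[(d)] $\tau(\xi)<\xi_i\,v_i(q_i(\xi))<\frac43\tau(\xi)$ for each $i$.
\end{enumerate}
Moreover, if $C^1$ value functions $\tilde v_i$ have derivatives uniformly close to $v_i'$, then (a) holds for them with a continuous length $\tilde\tau$ uniformly close to $\tau$.
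\end{proposition}

If every $\partial_i\tau$ were nonnegative, (b) and (d) would contradict (c). So raising some bidder's final winning probability makes the path \emph{shorter}. This is the reverse of the comparison in Lemma~\ref{l-sub}, where the profile with the larger winning probabilities has the longer range of bids.

\subsection{A reversal yields many equilibria}

We first deduce Theorem~\ref{t-many} from Proposition~\ref{p-rev}. Bidders $5,\dots,n$ will be identical. We construct an \emph{arc} of high bids on which everyone competes, in such a way that many points of the arc can serve as the lowest positive bid of bidders $5,\dots,n$.

\begin{proof}[Proof of Theorem~\ref{t-many}]
\emph{The arc.} Given positive numbers $Y_1,\dots,Y_n$ with $Y_5=\dots=Y_n$, define
\[
A_i=\frac{(Y_1\cdots Y_n)^{1/(n-1)}}{Y_i},\qquad K=A_5^{\,n-4},\qquad
\xi=\frac{(Y_1,\dots,Y_4)}{K},\qquad \ell=K\tau(\xi).
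\]
Then $Y_i=\prod_{j\ne i}A_j$ for all $i$, $A_i=q_i(\xi)$ for $i\le4$, and $Y_5=\Gamma(\xi)K/A_5$. For a smooth function $\psi(\theta)$, solve
\[
Y_i'=c_i(A_i)\quad(i\le4),\qquad Y_5'=\frac{Y_5}{\ell+\psi},
\]
starting at $\theta=0$ from a point with $\xi\in\Omega$. First take $\psi=0$, and choose $\theta_0>0$ so that the solution exists, with $\xi\in\Omega$, on $[0,2\theta_0]$.

Put $p_i=Y_i/Y_i'$. By (d), $p_5<p_i<\frac43p_5$ for $i\le4$. Hence $\sum_j1/p_j>(n-1)/p_5$, and
\begin{equation}\label{e-incr}
(\ln A_i)'=\frac1{n-1}\sum_j\frac1{p_j}-\frac1{p_i}>0\qquad\text{for all }i.
\end{equation}
In particular $K'>0$, so (b) and (c) give
\begin{equation}\label{e-ell}
\ell'=K'\tau+\sum_{i\le4}(Y_i'-K'\xi_i)\,\partial_i\tau
=1+K'\Bigl(\tau-\sum_{i\le4}\xi_i\,\partial_i\tau\Bigr)>1 .
\end{equation}
Thus $p_5'>1$. For $i\le4$ we have $p_i=Y_iv_i(A_i)$, so $p_i'>1$ as well. All these strict inequalities persist when $\psi$ is small in $C^1$. Fix such a $\psi$.

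\emph{The value functions.} We modify the second half of the arc so that the bidders end with a common highest value. Let $P=\frac43p_5$, and let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\theta_0]$ and $\chi(2\theta_0)=1$. Replace each $p_i$ by $(1-\chi)p_i+\chi P$, and recompute $Y_i$ and $A_i$ from $(\ln Y_i)'=1/p_i$. We still have $p_i'>1$ and $p_5\le p_i<\frac43p_5$, so~\eqref{e-incr} still holds. Now all $p_i(2\theta_0)$ equal $P(2\theta_0)$.

Define $v_i(A_i(\theta))=p_i(\theta)/Y_i(\theta)$, so that $Y_i'=c_i(A_i)$ for all $i$. This function is smooth with positive derivative, because $(\ln(p_i/Y_i))'=(p_i'-1)/p_i>0$. For $i\le4$ it agrees with the original $v_i$ on $[A_i(0),A_i(\theta_0)]$, and we keep the original below $A_i(0)$. For $i\ge5$ we extend it smoothly down to $v_i(0)=0$, with positive derivative.

\emph{The equilibria.} Fix $\theta\in[0,\theta_0]$ with $\psi(\theta)=0$, and evaluate $K,\xi,\ell,A_5,Y_5$ at $\theta$. Let $(B_i,y_i)_{i\le4}$ be the deterring path ending at $\xi$, and let $G=B_1B_2B_3B_4$. For $b\in[0,\ell]$, assign the pair
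\[
\bigl(B_i(b/K),\ Ky_i(b/K)\bigr)\ \text{ to bidder }i\le4,\qquad
\bigl(A_5,\ bY_5/\ell\bigr)\ \text{ to bidder }i\ge5 .
\]
Condition~\eqref{e-path} holds for $i\le4$, whose winning probability is $Kx_i(b/K)$. For $i\ge5$, the slope $Y_5/\ell$ equals $c_5(A_5)$ because $\psi(\theta)=0$. Since the path is deterring, her winning probability satisfies
\[
\frac K{A_5}\,G(b/K)\ \le\ \frac{b\,\Gamma(\xi)}{A_5\,\tau(\xi)}=\frac{bY_5}{\ell},
\]
with equality at $b=0$ and at $b=\ell$. At $b=\ell$ every bidder's pair equals $(A_i,Y_i)(\theta)$, so we may continue along the arc with $(A_i,Y_i)(\theta+b-\ell)$. The result is an $n$-bidder path of length $\ell(\theta)+2\theta_0-\theta$.

To normalize, divide bidder $i$'s pair by $(A_i,Y_i)(2\theta_0)$, and divide all bids by $P(2\theta_0)$. We obtain a path with total masses one for the value functions
\[
q\mapsto v_i\bigl(qA_i(2\theta_0)\bigr)\big/v_i\bigl(A_i(2\theta_0)\bigr).
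\]
These are $C^\infty$ diffeomorphisms of $[0,1]$ that do not depend on $\theta$. Their inverses are the distributions $F_i$, and by Lemma~\ref{l-eq} each zero of $\psi$ in $[0,\theta_0]$ gives an equilibrium.

For part~1 take $\psi=0$. The highest bid is proportional to $\ell(\theta)+2\theta_0-\theta$, and the probability that bidder $5$ bids zero is proportional to $A_5(\theta)$. Both are strictly increasing in $\theta$, by~\eqref{e-ell} and~\eqref{e-incr}.

\emph{Robustness.} For part~2 let $n=5$, and let $\psi$ take values of alternating sign at $N+1$ points of $[0,\theta_0/2]$. A uniformly small change in the densities is a $C^1$-small change in the value functions. Undo the normalization and call the new value functions $\tilde v_i$. Solve $Y_i'=1/\tilde v_i(A_i)$, for $i\le5$, backwards from the same point at $2\theta_0$. The new arc is $C^1$-close to the old one, so its $A_i$ are strictly increasing.

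For $\theta\le\theta_0/2$ the new arc stays below the old quantiles $A_i(\theta_0)$. Up to those quantiles $\tilde v_1,\dots,\tilde v_4$ are close to the functions of Proposition~\ref{p-rev}, and their values at higher quantiles are irrelevant to a path ending on this part of the arc. The last assertion of the proposition therefore shows that
\[
\tilde\psi=Y_5\,\tilde v_5(A_5)-K\tilde\tau(\xi)
\]
is continuous and uniformly close to $\psi$ on $[0,\theta_0/2]$. It has at least $N$ zeros. The construction above gives an equilibrium for each, and these have distinct values of $A_5$.
\end{proof}

\subsection{A four-bidder path with one jump}\label{s-base}

It remains to prove Proposition~\ref{p-rev}. We begin with a \emph{base path} whose value functions have flat pieces, to be removed at the end. We specify it through the payoff $u_i(b)$ of the type of bidder $i$ that bids $b$.

The construction has small parameters $\kappa,\delta\in(0,\frac12)$ and large parameters $M,H,T$, chosen in the order listed. Each $u_i$ is smooth and nondecreasing on $(0,\infty)$.
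\begin{itemize}
\item $u_4=b/3$ on $(0,1]$, and $u_4=1$ on $[4,\infty)$.
\item $u_1=u_4$ on $(0,5]$, and $u_1=1000$ on $[6,\infty)$. Within $[5,6]$ it crosses the curve $\frac12(b+1)(b+2)-b$ exactly once, transversally, at a point $a$.
\item $u_2=u_4$ on $(0,4]$, $u_2=2$ on $[5,H]$, and $u_2=M$ on $[H+1,\infty)$.
\item $u_3=u_4$ on $(0,\delta/2]$, $u_3\ge u_4$ on $[\delta/2,\delta]$, and $u_3=2+\kappa\sigma$ on $[\delta,\infty)$. Here $\sigma$ is a fixed smooth nondecreasing function, equal to $0$ up to $30$ and to $1$ from $31$ on.
\end{itemize}
Define
\[
\omega_i=\frac1{b+u_i},\qquad y_i(b)=\exp\int_1^b\omega_i,\qquad
Q=q_4(y),\qquad h=3(\ln Q)'=\omega_1+\omega_2+\omega_3-2\omega_4 .
\]
If all four bidders competed at every bid, $B_4$ would equal $Q$. Bidder $4$ must therefore skip the bids at which $h<0$.

On $(0,4]$ we have $h=\omega_3>0$, and on $[4,5]$ we have $h\ge\frac2{b+2}-\frac1{b+1}>0$. On $[5,31]$ we have $h\le\omega_1-\frac2{(b+1)(b+2)}$, with equality up to $30$. So $h>0$ before $a$, $h'(a)<0$, and $h<0$ on $(a,31]$. On $[31,H]$,
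\[
(b+1)h=\frac{b+1}{b+1000}-\frac1{b+2}-\frac{1+\kappa}{b+2+\kappa},
\]
and this expression increases to $1$. For large $H$ there is thus a first point $e\in(31,H)$ with $\int_a^eh=0$. It does not depend on $\delta$, $M$ or $H$, and $h>0$ on $[e,H]$. If $H$ is large, then $h>0$ beyond $H$ as well, since every $b\omega_i$ is close to $1$ there. Put $L=Q(a)=Q(e)$, so that $Q<L$ on $(a,e)$.

Now define the bid distributions, together with $g=(\ln G)'$:
\[
\begin{array}{llll}
\text{off }(a,e):& G=\Gamma(y),& B_i=G/y_i\ \ (i\le4),& g=\frac13\sum_{i\le4}\omega_i;\\[3pt]
\text{on }(a,e):& G=(y_1y_2y_3/L)^{1/2},& B_i=G/y_i\ \ (i\le3),\ \ B_4=L,& g=\frac12\sum_{i\le3}\omega_i .
\end{array}
\]
The $B_i$ are continuous and their product is $G$. We have $x_i=y_i$ throughout, except that $x_4=y_4(Q/L)^{3/2}<y_4$ on $(a,e)$.

Wherever $B_i=G/y_i$, it is strictly increasing, as we see from $(\ln B_i)'=g-\omega_i$. Off $[a,e]$, the largest $\omega_i$ is $\omega_4$, and $g-\omega_4=h/3>0$. On $[a,e]$, the largest of $\omega_1,\omega_2,\omega_3$ is $\omega_2$, and $2(g-\omega_2)=\omega_1-(\omega_2-\omega_3)$. This is positive because $\omega_2-\omega_3$ vanishes up to $30$, and afterwards is at most $\kappa/(b+2)^2<1/(b+1000)$.

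Finally, define the value functions by $v_i(B_i(b))=1/y_i'(b)$. Then
\begin{equation}\label{e-val}
\bigl(\ln v_i(B_i)\bigr)'=\omega_iu_i'\ge0 .
\end{equation}
The definition is consistent for bidder $4$, since $u_4$ is constant near $[a,e]$. Each $v_i$ is $C^1$, because $g$ is continuous at $a$ and all $u_i$ are constant near $e$. On $(0,\delta/2]$ we have $G\propto b$ and $B_i\propto b^{1/4}$, and $w_i(B_i)=G\omega_i$ is a constant independent of $i$. So $v_i$ is linear on $[0,B_i(\delta/2)]$.

The restriction to $[0,T]$ is therefore a path ending at $\xi^0=y(T)$. The ratio $G(b)/b$ is constant near $0$, is eventually increasing, and tends to infinity. We take $T>\max\{H+1,3M,3000\}$ so large that $G(b)/b<G(T)/T$ for all $b<T$. Since $\xi_i^0v_i(q_i(\xi^0))=T+u_i(T)$, the base path satisfies (a) and (d).

\subsection{The jump reverses the comparison}

We now move the endpoint in a direction $\dot\xi$, writing a dot for the resulting derivative at a fixed bid. We keep the end of the path at $b=T$, so that its starting point moves. Let
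\[
\eta_i=v_i(B_i)\,\dot y_i,\qquad d=-\dot L/L,\qquad m=\dot G/G' .
\]
Then $\dot y_i/y_i=\omega_i\eta_i$ and $\dot G/G=gm$, so the two formulas for $G$ give
\begin{equation}\label{e-m}
m=\frac{\sum_{i\le4}\omega_i\eta_i}{\sum_{i\le4}\omega_i}\ \text{ off }(a,e),\qquad
m=\frac{d+\sum_{i\le3}\omega_i\eta_i}{\sum_{i\le3}\omega_i}\ \text{ on }(a,e).
\end{equation}
Let $\rho_i=B_iv_i'(B_i)/v_i(B_i)$. Linearizing $y_i'=c_i(G/y_i)$ gives $\eta_i'=\rho_i(g-\omega_i)\eta_i-\rho_i(gm-\omega_i\eta_i)$. By~\eqref{e-val}, this reads
\begin{equation}\label{e-eta}
\eta_i'=\gamma_i(\eta_i-m),\qquad \gamma_i=\rho_ig=\frac{g\,\omega_iu_i'}{g-\omega_i}\ge0 .
\end{equation}
The same equation holds for bidder $4$ on $[a,e]$ with $\gamma_4=0$, since $v_4$ is constant near $L$. Lastly, $Q$ must return to the level $L$ at the bottom of the jump. As $Q'(a)=0$, this condition linearizes to
\begin{equation}\label{e-d}
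3d=-(\omega_1\eta_1+\omega_2\eta_2+\omega_3\eta_3-2\omega_4\eta_4)(a).
\end{equation}

Read from high bids to low, \eqref{e-eta} pulls each $\eta_i$ towards $m$. Off $(a,e)$, $m$ is an average of the $\eta_i$, so the smallest interval containing them can only shrink. On $(a,e)$, the data $\eta(e)=0$ and $d>0$ produce $\eta_1,\eta_2,\eta_3\ge0$ and $\eta_4=0$, which violates~\eqref{e-d}. Hence, given $\eta(e)$, the linear equation~\eqref{e-d} for $d$ is nondegenerate. The following lemma, proved in Appendix~\ref{a-stab}, justifies the linearization.

\begin{lemma}\label{l-stab}
Let $\xi$ be close to $\xi^0$, and let $\tilde v_i$ be $C^1$ value functions whose derivatives are uniformly close to those of the base path. Then a deterring path ends at $\xi$, with a length $\tau$ that is continuous in $(\xi,\tilde v)$ and equals $T$ at the base path.

If each $\tilde v_i$ is linear on $[0,B_i(\delta/3)]$, then $\tau$ is differentiable in $\xi$ and satisfies (b), its gradient is continuous in $(\xi,\tilde v)$, and it is $C^\infty$ in $\xi$ whenever the $\tilde v_i$ are $C^\infty$. At the base path, $\dot\tau=m(\delta/4)$, where $m$ is given by the continuous solution $\eta$ of \eqref{e-m}--\eqref{e-d} with $\eta_i(T)=v_i(B_i(T))\,\dot\xi_i$.
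\end{lemma}

By linearity, $m(\delta/4)=\sum_i\pi_i\eta_i(e)$, with weights $\pi_i$ that do not depend on $M$, $H$ or $T$. Pure averaging would make all these weights nonnegative.

\begin{lemma}\label{l-neg}
For small $\kappa>0$, and then small $\delta>0$, we have $\pi_2<0$.
\end{lemma}

The idea is that a fixed increase in $y_2$ is proportionally largest at low bids. It raises the level $L$, which is determined at the bottom of the jump. Higher up in the jump, the rise in $L$ outweighs the direct effect and lowers $G$. Bidder $3$ picks up this negative effect and passes it to the others at very low bids.

\begin{proof}
Take $\eta(e)=(0,1,0,0)$. Then $\eta_2=1$ and $\eta_4=0$ on $[5,e]$, $\eta_1=0$ on $[6,e]$, and $\eta_3=0$ on $[31,e]$.

First let $\kappa=0$, so that $\eta_3=0$ on $[a,e]$. We claim that $d\le-\frac1{24}$. This is clear if $d<-\frac18$. Otherwise $\omega_2+d\ge0$ on $[a,6]$, so \eqref{e-m} and \eqref{e-eta} give $\eta_1(a)\ge0$. Then \eqref{e-d} gives $3d\le-\omega_2(a)\le-\frac18$, as claimed.

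The coefficients of the system on $[a,31]$ are continuous in $\kappa$, so we may fix $\kappa>0$ with $d<-\frac1{32}$. Then $\omega_2+d<0$ on $[30,31]$. On this interval $\eta_1=0$, and $\gamma_3$ is not identically zero. Since $\eta_3(31)=0$, it follows that $\eta_3(30)<0$. The function $\eta_3$ keeps this value on $[\delta,30]$, where $\gamma_3=0$.

The vector $\eta(1)$ does not depend on $\delta$. On $[\delta,1]$, bidders $1$, $2$ and $4$ share the same $\omega_i$ and the same rate
\[
\gamma=\frac1{4b}\cdot\frac{\omega_1+\omega_2+\omega_3+\omega_4}{\omega_3}\ \ge\ \frac1{4b}.
\]
With $\bar\eta=(\eta_1+\eta_2+\eta_4)/3$, equations \eqref{e-m} and \eqref{e-eta} become
\[
(\bar\eta-\eta_3)'=\frac{\bar\eta-\eta_3}{4b},\qquad
(\eta_i-\bar\eta)'=\gamma\,(\eta_i-\bar\eta)\quad(i=1,2,4).
\]
Thus $\eta_i(\delta)=\eta_3(30)+O(\delta^{1/4})$ for all $i$. For small $\delta$ all four numbers are negative. Averaging keeps them negative on $[\delta/4,\delta]$, so $\pi_2=m(\delta/4)<0$.
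\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-rev}]
Fix $\kappa$ and $\delta$ as in Lemma~\ref{l-neg}, and choose $M>2$ so large that
\[
S=1000\,\pi_1+M\pi_2+(2+\kappa)\pi_3+\pi_4<0 .
\]
The direction $\dot\xi=\xi^0$ corresponds to $\eta_i(T)=T+u_i(T)$. The constant functions $\eta_i=m=T$, with $d=0$, solve \eqref{e-m}--\eqref{e-d}, because $h(a)=0$. Subtracting this solution, we find that $\sum_i\xi_i^0\,\partial_i\tau-\tau$ equals $m(\delta/4)$ for the data $\eta(T)=(1000,M,2+\kappa,1)$.

On $[e,T]$ the only nonzero rate is $\gamma_2$, and its integral is $O(M/H)$. So $\eta(e)\to(1000,M,2+\kappa,1)$ as $H\to\infty$, uniformly in $T$, and $m(\delta/4)\to S$. For large $H$, property (c) therefore holds at the base path.

Finally, approximate each $v_i'$ uniformly by a strictly positive $C^\infty$ function that is constant on $[0,B_i(\delta/3)]$, and let $\Omega$ be a small ball around $\xi^0$. Lemma~\ref{l-stab} gives (a), (b) and the last assertion of the proposition. The strict inequalities (c) and (d) persist by continuity.
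\end{proof}

\section{Discussion}

Private information does not by itself determine the outcome of a contest. For the densities in part~1 of Theorem~\ref{t-many}, the first-price auction has one equilibrium without overbidding~\cite{Leb06}, while the all-pay auction has a continuum. A comparison of formats or prize structures with many asymmetric contestants must therefore either establish uniqueness or say which equilibrium it means. Theorem~\ref{t-unique} offers a way to establish it: solve~\eqref{e-time} from the top, and check that all bid distributions remain strictly increasing.

\subsection{Further directions}

\noindent{\bf Three and four bidders.} Our construction uses one bidder who jumps, three who compete inside her jump, and one who enters late. We have not been able to dispense with any of them. We suspect that equilibrium is unique for $n\le4$, but we have no proof.

\medskip
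\noindent{\bf The extent of multiplicity.} The densities we construct are smooth but far from monotone, and the equilibria we exhibit are close to one another. Can multiplicity occur with log-concave densities? How far apart can two equilibria of one auction be in total effort or in welfare?

\begin{thebibliography}{99}
\bibitem{AL96} E.~Amann and W.~Leininger. Asymmetric all-pay auctions with incomplete information: the two-player case. \emph{Games and Economic Behavior} 14, 1996.
\bibitem{Ath01} S.~Athey. Single crossing properties and the existence of pure strategy equilibria in games of incomplete information. \emph{Econometrica} 69, 2001.
\bibitem{BKV96} M.~Baye, D.~Kovenock and C.~de~Vries. The all-pay auction with complete information. \emph{Economic Theory} 8, 1996.
\bibitem{CH13} S.~Chawla and J.~Hartline. Auctions with unique equilibria. \emph{Proc.\ ACM EC}, 2013.
\bibitem{Din26} Y.~Ding. An explicit solution for the two-bidder all-pay auction with arbitrary type distributions. arXiv:2609.14041, 2026.
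\bibitem{GK14} A.~Ghosh and R.~Kleinberg. Behavioral mechanism design: optimal contests for simple agents. arXiv preprint, 2014.
\bibitem{GPV00} E.~Guerre, I.~Perrigne and Q.~Vuong. Optimal nonparametric estimation of first-price auctions. \emph{Econometrica} 68, 2000.
\bibitem{JL22} Y.~Jin and P.~Lu. First price auction is $1-1/e^2$ efficient. \emph{Proc.\ IEEE FOCS}, 2022.
\bibitem{Leb06} B.~Lebrun. Uniqueness of the equilibrium in first-price auctions. \emph{Games and Economic Behavior} 55, 2006.
\bibitem{OS23} W.~Olszewski and R.~Siegel. Equilibrium existence in games with ties. \emph{Theoretical Economics} 18, 2023.
\bibitem{PR10} S.~Parreiras and A.~Rubinchik. Contests with three or more heterogeneous agents. \emph{Games and Economic Behavior} 68, 2010.
\bibitem{Sie14} R.~Siegel. Asymmetric all-pay auctions with interdependent valuations. \emph{Journal of Economic Theory} 153, 2014.
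\bibitem{Smi95} H.~L.~Smith. \emph{Monotone Dynamical Systems}. American Mathematical Society, 1995.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{l-eq}}\label{a-eq}

Suppose first that the $B_i$ are continuous on $[0,\infty)$ and $G(0)=0$. A bid $b>0$ then earns $vx_i(b)-b$ for value $v$. The bid $0$ earns between $0$ and $vx_i(0)$, and $x_i(0)=0$ whenever $i$ bids zero with positive probability. So such a profile is an equilibrium exactly when each bid almost surely maximizes $vx_i(b)-b$.

\medskip
\noindent{\bf Paths are equilibria.} Let quantile $q\in(0,1)$ bid $b_q=\min\{b\ge0:B_i(b)\ge q\}$, a point of $\supp B_i$. The derivative of $v_i(q)y_i(b)-b$ is $v_i(q)/v_i(B_i(b))-1$, which is nonnegative before $b_q$ and nonpositive after it. Since $x_i\le y_i$, with equality at $b_q$, this bid is optimal in $[0,\tau]$. Bids above $\tau$ are worse than $\tau$.

\medskip
\noindent{\bf Equilibria are paths.} No bid above $1$ is a best response. Suppose $B_i$ has an atom of mass $\mu$ at $b>0$. An opponent with a best response in $(b-\epsilon,b]$ has gross expected winnings of at least $b-\epsilon$. Bidding $b+\epsilon$ multiplies these by at least $1+\mu/2$, at an extra cost of at most $2\epsilon$. So for small $\epsilon$ no opponent bids in $(b-\epsilon,b]$, and $i$ would gain by lowering her bid. If everyone had an atom at zero, a type of positive value who bids zero would gain by bidding slightly more. Hence the $B_i$ are continuous, $G(0)=0$ and $\bb>0$.

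Let $b$ and $b'$ be maximizers for values $v<v'$. Adding the two optimality inequalities gives $x_i(b)\le x_i(b')$, and then $b-b'\le v(x_i(b)-x_i(b'))\le0$. So the maximizer is nondecreasing in $v$, and unique for all but countably many $v$. This proves part~1. Each $b\in\supp B_i$ is then a limit of optimal bids of quantiles tending to $B_i(b)$, which proves part~2.

For part~3, a positive minimum of $\supp B_i$ would be optimal for the value $v_i(0)=0$, which is impossible. By part~2, $x_i$ cannot be constant on an interval ending at a positive point of $\supp B_i$. This rules out a point of $(0,\bb]$ lying in exactly one support. It also rules out a point lying in none, by considering the first support point above it.

Next, suppose $r=\max\supp B_i<\bb$, and choose $k$ with $\bb\in\supp B_k$. Part~2 gives
\[
x_i(r)-r\ \ge\ 1-\bb\ \ge\ x_k(b)-b\qquad\text{for all }b .
\]
If $r>0$, this contradicts $x_k(r)=G(r)/B_k(r)>G(r)=x_i(r)$. If $r=0$, then $x_i(0)=G(0)=0$, so $x_k(b)\le b$ for all $b$. Then no value $v<1$ of bidder $k$ makes a positive bid, again a contradiction. This proves part~3.

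Finally, let $y_i$ be the least concave majorant of $x_i$ on $[0,\bb]$, and let $b\in(0,\bb]$. The set of points in $[0,\bb]$ where $B_i$ takes the value $q=B_i(b)$ is an interval, possibly a single point, with endpoints in $\supp B_i$. By part~2, a line of slope $c_i(q)$ majorizes $x_i$ and touches it at these endpoints. This line supports $y_i$ at $b$, and $y_i=x_i$ on $\supp B_i$. As $c_i(B_i)$ is continuous, it is the derivative of $y_i$. \qed

\section{Proof of Lemma~\ref{l-stab}}\label{a-stab}

Write $\tilde c_i=1/\tilde v_i$, and treat the level $L$ as a parameter. Consider two systems in $y\in(0,\infty)^4$:
\[
\begin{array}{ll}
\text{free:}& y_i'=\tilde c_i\bigl(\Gamma(y)/y_i\bigr)\quad(i\le4);\\[3pt]
\text{frozen:}& y_i'=\tilde c_i\bigl((y_1y_2y_3/L)^{1/2}/y_i\bigr)\quad(i\le3),\qquad y_4'=\tilde c_4(L).
\end{array}
\]
Both vector fields are $C^1$ in $(y,L)$, and they agree where $Q=q_4(y)$ equals $L$. On compact sets they depend continuously on $\tilde v$ in the $C^1$ norm. For each system, $h=3(\ln Q)'$ is a $C^1$ function of $(y,L)$.

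\medskip
\noindent{\bf Closing the jump.} Starting from $y(T)=\xi$, follow the free system backwards to the point $\tilde e$ near $e$ at which $Q=L$. Then follow the frozen system backwards to the point $\tilde a$ near $a$ at which $h=0$. These points are locally unique and $C^1$ in $(\xi,L)$, because the base path has $h(e)>0$ and $h'(a)<0$. Let
\[
R(\xi,L)=\ln Q(y(\tilde a))-\ln L .
\]
The two fields agree at $\tilde e$, so the movement of $\tilde e$ causes no discontinuity in $\dot y$. At the base path the variational equations are therefore \eqref{e-m} and \eqref{e-eta}. Since $Q'(a)=0$, the movement of $\tilde a$ does not affect $R$ to first order, and
\[
\dot R=d+\tfrac13(\omega_1\eta_1+\omega_2\eta_2+\omega_3\eta_3-2\omega_4\eta_4)(a).
\]
We saw after~\eqref{e-d} that this is positive when $\dot\xi=0$ and $d>0$. The implicit function theorem thus gives a locally unique $L$ with $R=0$, and $\dot R=0$ is equation~\eqref{e-d}. With this $L$ the fields also agree at $\tilde a$, and we follow the free system from $\tilde a$ down to $b_0=\delta/4$. The point $y(b_0)$ and its derivative in $\xi$ are continuous in $(\xi,\tilde v)$, and $y(b_0)$ is $C^\infty$ in $\xi$ when $\tilde v$ is $C^\infty$.

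Define $G$ and the bid distributions from $y$ as in \S\ref{s-base}. We need $h>0$ on the interior of the free pieces, and $Q<L$ on $(\tilde a,\tilde e)$. Near $\tilde a$ both hold because, for each system, $h(\tilde a)=0$ and $h'<0$ on a fixed neighborhood of $a$. Near $\tilde e$ they hold because $h>0$. Elsewhere they follow from the base path by compactness. So do the strict inequalities $g>\omega_i$ for $i\le3$, with $\omega_i=y_i'/y_i$. Hence the bid distributions are nondecreasing and satisfy~\eqref{e-path} on $[b_0,T]$.

\medskip
\noindent{\bf The lowest bids.} Below $b_0$ we continue by~\eqref{e-time}, with $n=4$ and $t=G$. On the relevant quantiles, the base functions $w_i$ all equal one constant, and the functions $q/\tilde v_i(q)$ are uniformly close to it. So every factor $1-w_i/W$ stays close to $\frac14$, and the solution extends down to $t=0$ with strictly increasing bid distributions. After translating bids to start at zero, we have a path of length
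\[
\tau=T-b_0+\int_0^{G(b_0)}\frac{dt}{W},
\]
which is continuous in $(\xi,\tilde v)$ by dominated convergence.

This path is deterring. Near its end, $G(b)/b$ is increasing, because the base path has $g(T)>1/T$ by (d). Elsewhere, $G(b)/b$ is uniformly close to its value on the base path, which is bounded away from $G(T)/T$. On the lowest bids this closeness holds because $G'=W$ is uniformly close to its base value.

\medskip
\noindent{\bf The derivative.} If each $\tilde v_i$ is linear on $[0,B_i(\delta/3)]$, then below $b_0$ the quantity $W=G'$ is a constant independent of $\xi$. So $\tau=T-b_0+G(b_0)/W$ has the same regularity as $y(b_0)$, and at the base path $\dot\tau=\dot G(b_0)/W=m(b_0)$. Finally, moving $\xi$ along the free system for a short time $r$ lengthens the same path by $r$, by the local uniqueness of $\tilde e$, $\tilde a$ and $L$. Differentiating in $r$ gives (b). \qed

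\end{document}
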